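\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\title{\bfseries Horofunction compactifications from the dual ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemmens and Power constructed explicit homeomorphisms from the horofunction compactification onto the closed dual unit ball for three classes of Finsler spaces: products of strongly convex balls with the Kobayashi distance, Euclidean Jordan algebras with the spectral norm, and symmetric Hilbert geometries. Their maps carry the parts of the horofunction boundary onto the relative interiors of the boundary faces. We give a short proof of all three theorems, for the same maps. We invert each map by solving one scalar equation, and so obtain a continuous family of functions indexed by the closed ball. The descriptions of the horofunctions and their parts are consequences of the argument and are not needed in advance.
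\end{abstract}

{\small {\bf Subject Classification:} Primary 53C60; Secondary 32Q45, 46B20}
{\footnotesize\tableofcontents}

\section{Introduction}

Adding the horofunctions to a Hadamard manifold produces a closed ball, see \cite[Chapter II.8]{BH}. For a Finsler distance the boundary has more structure. The detour distance divides its Busemann points into parts, which need not be single points, and in many examples these parts are arranged like the faces of a convex body. Lemmens and Power \cite{LP} formulated this as follows.

\begin{problem}\label{problem}
Let $X$ be a simply connected manifold with a Finsler distance, and let $B_1^*$ be the closed dual unit ball of the norm in the tangent space at the basepoint. Under what conditions is the horofunction compactification of $X$ homeomorphic to $B_1^*$ by a map that sends every part onto the relative interior of a boundary face?
\end{problem}

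They gave such a map in three settings: products of strongly convex balls in $\C^n$ with the Kobayashi distance, Euclidean Jordan algebras with the spectral norm, and Hilbert geometries of symmetric cones \cite[Theorems 3.4, 4.5 and 5.7]{LP}. The purpose of this paper is to prove these three results by one short argument. They appear below as Theorems \ref{thm:kob}, \ref{thm:norm} and \ref{thm:hilb}.

The proofs in \cite{LP} start from a classification of the horofunctions and their parts, which is quoted from \cite{L1} for product domains and obtained by a spectral analysis of divergent sequences for Jordan algebras. For Hilbert geometries the horofunctions are quoted from \cite{LLNW}. In each setting the map is then shown to be injective on the interior by strict convexity, onto the interior by invariance of domain, and continuous by extracting subsequences, first from the interior and then along the boundary.

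We start from the ball instead. For a Jordan algebra with unit $u$ the map of \cite{LP} is $y\mapsto w=\sinh y/\tr\cosh y$. The number $\tau=1/\tr\cosh y$ can be recovered from $w$, as it solves
\[
\tr\sqrt{w^2+\tau^2u}=1.
\]
So we can also recover $e^y$ and $e^{-y}$, which are the same multiple of $\sqrt{w^2+\tau^2u}+w$ and $\sqrt{w^2+\tau^2u}-w$. Up to a constant, the distance to $y$ is an explicit function of these two elements, and the formula still makes sense on the boundary of the ball, where $\tau=0$. Once it is known to be continuous in $w$, compactness shows that it lists all horofunctions. Evaluating it along one geodesic ray for each boundary point gives injectivity and the parts. The same equation for $\tau$ serves in the other two settings.

Apart from textbook material on convex sets, Jordan algebras and the Kobayashi distance, we quote one result. It is Abate's theorem on a single strongly convex domain (Theorem \ref{thm:abate}), which is used only in Section \ref{sec:kob} and on which \cite{LP} relies as well. No result of \cite{LP}, \cite{L1} or \cite{LLNW} is assumed.

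The horofunction compactification is due to Gromov \cite{Gr}, Busemann points to Rieffel \cite{Ri}, and the detour distance to Akian, Gaubert and Walsh \cite{AGW}. For normed spaces the link with the dual ball was proposed by Kapovich and Leeb \cite[Question 6.18]{KL}, and Ji and Schilling \cite{JS} established it for polyhedral norms by means of a moment map. Moment maps also give convex models of Satake compactifications \cite{BG}. The results of \cite{LP} have been extended to the Thompson distance by Lemmens \cite{L2}, and to Hermitian symmetric spaces by Chu, Cueto-Avellaneda and Lemmens \cite{CCL}. Both papers again begin by classifying the horofunctions.

Several of our ingredients are borrowed. The maps and the geodesic rays are those of \cite{LP}, where detour costs are also computed along these rays. Lemma \ref{lem:detour} is due to Walsh \cite[Proposition 4.5]{Wa}. The expression $\sqrt{w^2+\tau^2u}\pm w$ is the Chen--Harker--Kanzow--Smale smoothing function from complementarity theory, see \cite{CH}. The congruence in the proof of Lemma \ref{lem:cont} is a finite dimensional form of the Birman--Schwinger principle, see \cite[Section XIII.3]{RS}.

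\section{Metric geometry preliminaries}

Let $(X,d)$ be a metric space with basepoint $o$. For $y\in X$ put $h_y(x)=d(x,y)-d(o,y)$. As $y$ is the only minimiser of $h_y$, we may identify $y$ with $h_y$. The {\em horofunction compactification} $\overline{X}^h$ is the closure of $X$ in $\R^X$ under pointwise convergence. Its elements are $1$-Lipschitz, and those outside $X$ are the {\em horofunctions}. A horofunction is a {\em Busemann point} if it is the limit of an almost geodesic \cite{Ri}. The only almost geodesics we need are {\em geodesic rays}, that is, isometric maps $\gamma\colon[s_0,\infty)\to X$.

For horofunctions $h$ and $h'$ the {\em detour cost} and the {\em detour distance} are
\[
H(h,h')=\sup_{W}\,\inf_{y\colon h_y\in W}\big(d(o,y)+h'(y)\big)\quad\text{and}\quad\delta(h,h')=H(h,h')+H(h',h),
\]
where $W$ runs over the neighbourhoods of $h$. The {\em part} of a Busemann point $h$ consists of the Busemann points $h'$ with $\delta(h,h')<\infty$.

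\begin{lemma}\label{lem:detour}
If $\gamma$ is a geodesic ray and $h_{\gamma(s)}\to h$, then $h$ is a horofunction, hence a Busemann point, and $H(h,h')=\sup_X(h'-h)$ for every horofunction $h'$.
\end{lemma}

\begin{proof}
The function $d(o,\gamma(s))-s$ is nonincreasing and bounded below. If $\ell$ is its limit, then $h(\gamma(s))=-s-\ell$. So $h$, unlike any $h_y$, is unbounded below. Moreover $d(o,\gamma(s))+h(\gamma(s))\to0$, which gives
\[
H(h,h')\leq\liminf_{s\to\infty}\,(h'-h)(\gamma(s))\leq\sup\nolimits_X(h'-h).
\]
Conversely, $d(o,y)+h'(y)\geq h'(x)-h_y(x)$ for all $x,y\in X$, since $h'$ is $1$-Lipschitz. Letting $h_y\to h$ we get $H(h,h')\geq h'(x)-h(x)$.
\end{proof}

Let $K$ be a compact convex set with nonempty interior in a finite dimensional real vector space. Every $w\in K$ lies in the relative interior of exactly one face $F(w)$. This is the smallest face containing $w$, and
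\begin{equation}\label{eq:face}
F(w)=\{w'\in K\colon w+\epsilon(w-w')\in K\text{ for some }\epsilon>0\},
\end{equation}
see \cite[Theorems 6.4 and 18.2]{Rock}. All three theorems will be deduced from the following criterion.

\begin{proposition}\label{prop:crit}
Let $\phi\colon X\to\inter K$ be a bijection, and let $f_w\colon X\to\R$, for $w\in K$, be functions with the following properties.
\begin{enumerate}[(i)]
\item For each $x\in X$ the map $w\mapsto f_w(x)$ is continuous, and for each $y\in X$ the function $f_{\phi(y)}-d(\cdot,y)$ is constant.
\item For each $w\in\partial K$ there is a geodesic ray $\gamma$ with $\phi(\gamma(s))\to w$.
\item For $w,w'\in\partial K$ the function $f_{w'}-f_w$ is bounded above if and only if $w'\in F(w)$, and it is constant only if $w'=w$.
\end{enumerate}
Then the horofunctions are precisely the functions $g_w=f_w-f_w(o)$ with $w\in\partial K$, and all of them are Busemann points. Setting $\phi(g_w)=w$ extends $\phi$ to a homeomorphism from $\overline{X}^h$ onto $K$, which maps the part of $g_w$ onto the relative interior of $F(w)$.
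\end{proposition}

\begin{proof}
By (i) the map $w\mapsto g_w=f_w-f_w(o)$ is continuous on $K$, and $g_{\phi(y)}=h_y$. As $K$ is compact and $\inter K$ is dense, its image is $\overline{X}^h$. If $w\in\partial K$, then $g_w=\lim_s h_{\gamma(s)}$ by (ii), so $g_w$ is a Busemann point and lies outside $X$. The map is injective on $\inter K$, and by (iii) also on $\partial K$. It is therefore a continuous bijection from a compact space onto a Hausdorff space, hence a homeomorphism. For $w,w'\in\partial K$, Lemma \ref{lem:detour} gives
\begin{equation}\label{eq:delta}
\delta(g_w,g_{w'})=\sup\nolimits_X(f_{w'}-f_w)+\sup\nolimits_X(f_w-f_{w'}).
\end{equation}
By (iii) this is finite if and only if $F(w')=F(w)$, that is, $w'$ is in the relative interior of $F(w)$.
\end{proof}

The bijections will come from the next lemma. Let $Q=\{c\in\R^r\colon\sum_i|c_i|\leq1\}$, and for $\lambda\in\R^r$ put
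\[
m(\lambda)=\frac{(\sinh\lambda_1,\ldots,\sinh\lambda_r)}{\cosh\lambda_1+\cdots+\cosh\lambda_r}.
\]

\begin{lemma}\label{lem:tau}
For each $c\in Q$ there is a unique $\tau=\tau(c)\geq0$ with $\sum_i\sqrt{c_i^2+\tau^2}=1$. The function $\tau$ is continuous and vanishes exactly on $\partial Q$. The map $m$ is a bijection from $\R^r$ onto $\inter Q$, and if $c=m(\lambda)$, then
\begin{equation}\label{eq:tau}
c_i=\tau\sinh\lambda_i\quad\text{and}\quad\sqrt{c_i^2+\tau^2}\pm c_i=\tau e^{\pm\lambda_i}.
\end{equation}
\end{lemma}

\begin{proof}
The sum is continuous and strictly increasing in $\tau\geq0$. It equals $\sum_i|c_i|$ at $\tau=0$ and is at least $1$ at $\tau=1$. So $\tau(c)$ exists, is unique, and vanishes exactly on $\partial Q$. Its graph is closed in $Q\times[0,1]$, so it is continuous. For $\tau>0$ the substitution $c_i=\tau\sinh\lambda_i$ turns the equation into $\tau\sum_i\cosh\lambda_i=1$. Hence $c=m(\lambda)$ if and only if $\tau(c)>0$ and $c_i=\tau(c)\sinh\lambda_i$ for all $i$. The remaining assertions follow.
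\end{proof}

\section{Complex manifolds}\label{sec:kob}

\subsection{Product domains}

Let $\rho$ be the hyperbolic distance on the unit disc $\Delta$, normalised by $\rho(0,t)=2\tanh^{-1}t$ for $0\leq t<1$. It is the Kobayashi distance of $\Delta$, and holomorphic maps do not increase Kobayashi distances. We use the following result of Abate \cite{Ab}, see also \cite[Theorem 1.2]{AFGG}.

\begin{theorem}\label{thm:abate}
Let $D$ be a bounded strongly convex domain with $C^3$-boundary and Kobayashi distance $k_D$. For all $o,z\in D$ and $\xi\in\partial D$ the limit $h_\xi(z)=\lim_{y\to\xi}\big(k_D(z,y)-k_D(o,y)\big)$ exists.
\end{theorem}

Let $B=B_1\times\cdots\times B_r\subset\C^n$, where $B_i$ is the open unit ball of a norm $\|\cdot\|_i$ on $\C^{n_i}$ and is strongly convex with $C^3$-boundary. All basepoints are $0$. If $k_i$ is the Kobayashi distance of $B_i$, then $k_B(z,y)=\max_ik_i(z_i,y_i)$ by \cite[Theorem 3.1.9]{Ko}. For $z_i\in B_i$, Theorem \ref{thm:abate} shows that $\zeta\mapsto h_\zeta(z_i)$ is continuous, and hence bounded, on $\cl B_i$.

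The Finsler norm at $0$ is, up to normalisation, $\max_i\|z_i\|_i$. Under the pairing $\re\langle z,w\rangle$ its dual ball is $B_1^*=\{w\colon\sum_i\|w_i\|_i^*\leq1\}$. For $\xi\in\partial B_i$ let $\xi^*$ be the vector with $\|\xi^*\|_i^*=1=\langle\xi,\xi^*\rangle$, which we also regard as a vector in $\C^n$ supported in the $i$th block. As $B_i$ is smooth and strictly convex, $\xi\mapsto\xi^*$ is a well defined bijection between the two unit spheres. Its graph is compact, so it is a homeomorphism. We write $\gamma_\xi(s)=\tanh(s/2)\,\xi$ for $s\geq0$.

\begin{theorem}\label{thm:kob}
The horofunctions of $(B,k_B)$ are the functions
\begin{equation}\label{eq:hkob}
h(z)=\max_{j\in J}\big(h_{\xi_j}(z_j)-\alpha_j\big),
\end{equation}
where $\emptyset\neq J\subseteq\{1,\ldots,r\}$, $\xi_j\in\partial B_j$ and $\min_{j\in J}\alpha_j=0$, and they are Busemann points. For $y\in B$ write $y_i=\gamma_{\xi_i}(\lambda_i)$, so that $\lambda_i=k_i(0,y_i)$. Then
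\[
\phi_B(y)=\frac{\sum_i(\sinh\lambda_i)\,\xi_i^*}{\sum_i\cosh\lambda_i}\quad\text{and}\quad\phi_B(h)=\frac{\sum_{j\in J}e^{-\alpha_j}\xi_j^*}{\sum_{j\in J}e^{-\alpha_j}}
\]
define a homeomorphism $\phi_B\colon\overline{B}^h\to B_1^*$, which maps the part of $h$ onto the relative interior of the boundary face $\conv\{\xi_j^*\colon j\in J\}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:kob}}

\begin{lemma}\label{lem:factor}
If $\xi\in\partial B_i$, then $\gamma_\xi$ is a geodesic ray and $h_\xi(\gamma_\xi(s))=-s$. If $\eta\in\partial B_i$ and $\eta\neq\xi$, then $h_\eta$ is bounded below on $\gamma_\xi$.
\end{lemma}

\begin{proof}
The map $t\mapsto t\xi$ from $\Delta$ to $B_i$ has the holomorphic left inverse $z\mapsto\langle z,\xi^*\rangle$, so it is isometric. This gives the first two claims. Applying $z\mapsto\langle z,\eta^*\rangle$ we get
\[
h_\eta(z)\geq\lim_{t\uparrow1}\big(\rho(\langle z,\eta^*\rangle,t)-\rho(0,t)\big)=\log\frac{|1-\langle z,\eta^*\rangle|^2}{1-|\langle z,\eta^*\rangle|^2}\geq2\log|1-\langle z,\eta^*\rangle|.
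\]
The right-hand side is bounded below on $\gamma_\xi$, since $\re\langle\xi,\eta^*\rangle<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kob}]
Write $w\in B_1^*$ as $\sum_ic_i\xi_i^*$ with $c_i=\|w_i\|_i^*$, where $\xi_i$ is arbitrary if $c_i=0$. By Lemma \ref{lem:tau}, and since $m(\lambda)_i$ has the sign of $\lambda_i$, the map $\phi_B$ is a bijection from $B$ onto $\inter B_1^*$. Put $\tau=\tau(c)$ and
\[
a_i=\tfrac12\Big(\sqrt{c_i^2+\tau^2}+c_i\Big),\qquad\zeta_i=\frac{2a_i-\tau}{2a_i+\tau}\,\xi_i,\qquad f_w(z)=\max_{i\colon a_i>0}\big(\log a_i+h_{\zeta_i}(z_i)\big),
\]
where $\zeta_i\in\cl B_i$ is defined only if $a_i>0$. This holds for some $i$, as $\sum_ia_i\geq1/2$. We check the conditions of Proposition \ref{prop:crit}.

(i) Each $a_i$ is continuous in $w$. On the set where $a_i>0$ so is $\zeta_i$, because the coefficient of $\xi_i$ vanishes when $c_i=0$. If $a_i\to0$, then the $i$th term of the maximum tends to $-\infty$. So $f_w(z)$ is continuous in $w$. If $w=\phi_B(y)$, then $2a_i=\tau e^{\lambda_i}$ by \eqref{eq:tau}. Hence $\zeta_i=y_i$ and $f_w(z)=k_B(z,y)+\log(\tau/2)$.

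(ii) Let $w\in\partial B_1^*$ and $J=\{j\colon c_j>0\}$. Now $\tau=0$, so
\begin{equation}\label{eq:fkob}
f_w(z)=\max_{j\in J}\big(\log c_j+h_{\xi_j}(z_j)\big).
\end{equation}
For large $s$ let $\gamma(s)_j=\gamma_{\xi_j}(s+\log c_j)$ if $j\in J$, and $\gamma(s)_j=0$ otherwise. This is a geodesic ray with $\phi_B(\gamma(s))\to w$ and $f_w(\gamma(s))=-s$.

(iii) The linear function $w'\mapsto\sum_{j\in J}\re\langle\xi_j,w_j'\rangle$ attains its maximum on $B_1^*$ exactly on the simplex $\conv\{\xi_j^*\colon j\in J\}$. This simplex is therefore a face, and it is $F(w)$ because $c_j>0$ for all $j\in J$. Let $w'\in\partial B_1^*$ have data $c_j'$, $\xi_j'$ and $J'$. If $w'\in F(w)$, then $J'\subseteq J$ and $\xi_j'=\xi_j$ for $j\in J'$, so $f_{w'}\leq f_w+\max_{j\in J'}\log(c_j'/c_j)$.

Conversely, suppose that $f_{w'}\leq f_w+\kappa$ with $\kappa\in\R$. For $j\in J'$ we then have
\[
\log c_j'+h_{\xi_j'}(\gamma(s)_j)\leq\kappa-s.
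\]
The left-hand side is thus unbounded below, which forces $j\in J$ and, by Lemma \ref{lem:factor}, $\xi_j'=\xi_j$. So $w'\in F(w)$, and the inequality reads $c_j'\leq e^\kappa c_j$. If $f_{w'}-f_w$ is a constant $\kappa$, we may assume by symmetry that $\kappa\leq0$. Then $w'=w$, since $\sum_jc_j'=\sum_jc_j$.

So Proposition \ref{prop:crit} applies. By \eqref{eq:fkob}, $f_w-f_w(0)$ is the function \eqref{eq:hkob} with $e^{-\alpha_j}=c_j/\max_ic_i$. Every admissible choice of $J$, $\xi_j$ and $\alpha_j$ occurs, and $w$ is given by the stated formula for $\phi_B(h)$.
\end{proof}

\section{Finite dimensional normed spaces}\label{sec:norm}

\subsection{Preliminaries}

The facts in this subsection can be found in \cite[Chapters III and IV]{FK}. Let $V$ be a Euclidean Jordan algebra of rank $r$, with product $\bullet$, unit $u$ and inner product $(x|y)=\tr(x\bullet y)$. Its cone of squares $V_+$ is closed and self-dual, and defines the order $\leq$. Each $x$ has a spectral decomposition $x=\sum_i\lambda_ip_i$ in a Jordan frame $p_1,\ldots,p_r$, and the ordered eigenvalues depend continuously on $x$. We write $\Lambda(x)$ for the largest one, so the {\em spectral norm} is $\|x\|_u=\max\{\Lambda(x),\Lambda(-x)\}$. If $\theta$ is continuous on a compact interval, then $x\mapsto\theta(x)=\sum_i\theta(\lambda_i)p_i$ is continuous on the elements with spectrum in that interval, by polynomial approximation.

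The quadratic representation $U_xy=2x\bullet(x\bullet y)-x^2\bullet y$ is a linear automorphism of $V_+$ when $x$ is invertible. If $p$ is an idempotent, then $U_p$ is the orthogonal projection onto the subalgebra $V(p)=\{x\colon p\bullet x=x\}$, which has unit $p$. For $v\in V(p)$ we have $U_v=U_vU_p$. Writing $\Lambda_{V(p)}$ for the largest eigenvalue in $V(p)$, we have
\[
\Lambda_{V(p)}(U_px)=\max_{\sigma\in S_p}\,(x|\sigma),\quad\text{where }S_p=\{\sigma\in V(p)\cap V_+\colon\tr\sigma=1\}.
\]
For $p=0$ both sides are read as $-\infty$.

The {\em support} of $a=\sum_i\lambda_ip_i\in V_+$ is the idempotent $p=\sum_{\lambda_i>0}p_i$. We always take $\log a$ and $a^{-1}$ in $V(p)$, so both are $0$ if $a=0$. Two elements of $V_+$ with inner product zero have Jordan product zero. It follows that for $v\in V_+$,
\begin{equation}\label{eq:supp}
v\in V(p)\iff(u-p|v)=0\iff v\leq\lambda a\text{ for some }\lambda>0.
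\end{equation}

Finally, $|(x|p_i)|\leq\|x\|_u$ for each member $p_i$ of a Jordan frame. So the dual norm of $w=\sum_ic_ip_i$ is $\tr|w|=\sum_i|c_i|$, and the dual ball is $B_1^*=\{w\in V\colon\tr|w|\leq1\}$.

\subsection{The homeomorphism onto the dual ball}

\begin{theorem}\label{thm:norm}
The horofunctions of $(V,\|\cdot\|_u)$ with basepoint $0$ are the functions
\begin{equation}\label{eq:hnorm}
h(x)=\max\Big\{\Lambda_{V(p)}\Big(-U_px-\sum_{i\in I}\alpha_ip_i\Big),\ \Lambda_{V(q)}\Big(U_qx-\sum_{j\in J}\alpha_jp_j\Big)\Big\},
\end{equation}
where $p_1,\ldots,p_r$ is a Jordan frame, $I,J\subseteq\{1,\ldots,r\}$ are disjoint and not both empty, $p=\sum_{i\in I}p_i$, $q=\sum_{j\in J}p_j$ and $\min_{k\in I\cup J}\alpha_k=0$. They are Busemann points. The formulas
\[
\phi(y)=\frac{e^y-e^{-y}}{\tr(e^y+e^{-y})}\quad\text{and}\quad\phi(h)=\frac{\sum_{i\in I}e^{-\alpha_i}p_i-\sum_{j\in J}e^{-\alpha_j}p_j}{\sum_{k\in I\cup J}e^{-\alpha_k}}
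\]
define a homeomorphism $\phi\colon\overline{V}^h\to B_1^*$, which maps the part of $h$ onto the relative interior of the boundary face $\conv(S_p\cup-S_q)$.
\end{theorem}

For $w\in B_1^*$ with eigenvalues $c_1,\ldots,c_r$ put $\tau=\tau(c)$ and
\begin{equation}\label{eq:ab}
a=\tfrac12\Big(\sqrt{w^2+\tau^2u}+w\Big),\qquad b=\tfrac12\Big(\sqrt{w^2+\tau^2u}-w\Big).
\end{equation}
These elements of $V_+$ depend continuously on $w$, and satisfy $a-b=w$ and $\tr(a+b)=1$. In particular $a,b\leq u$. We denote their supports by $p$ and $q$, and use primes for the corresponding data of a second point $w'$. If $w\in\partial B_1^*$, then $\tau=0$, so $a$ and $b$ are the positive and negative parts of $w$, and $p\bullet q=0$.

The map $\phi$ acts on the eigenvalues in a Jordan frame by $m$. By Lemma \ref{lem:tau} it is therefore a bijection from $V$ onto $\inter B_1^*$, with inverse $w\mapsto\arsinh(w/\tau)$, and
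\begin{equation}\label{eq:abexp}
a=\tfrac\tau2\,e^y\quad\text{and}\quad b=\tfrac\tau2\,e^{-y}\quad\text{if }w=\phi(y).
\end{equation}

We need two lemmas. The first is known, see \cite{ER}, and has a short direct proof.

\begin{lemma}\label{lem:faces}
Let $w,w'\in\partial B_1^*$. Then $F(w)=\conv(S_p\cup-S_q)$, and $w'\in F(w)$ if and only if $a'\in V(p)$ and $b'\in V(q)$.
\end{lemma}

\begin{proof}
As $\|p-q\|_u=1$, the set $G=\{v\in B_1^*\colon(p-q|v)=1\}$ is a boundary face, and it contains $w$. We have
\[
1-(p-q|w')=(u-p+q|a')+(u-q+p|b').
\]
So by \eqref{eq:supp}, $w'\in G$ if and only if $a'\in V(p)$ and $b'\in V(q)$. In particular $G=\conv(S_p\cup-S_q)$. If $w'\in G$ and $\epsilon>0$ is small, then $a+\epsilon(a-a')$ and $b+\epsilon(b-b')$ lie in $V_+$, again by \eqref{eq:supp}. Their traces add up to $1$, so their difference $w+\epsilon(w-w')$ lies in $B_1^*$. Thus $G=F(w)$ by \eqref{eq:face}.
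\end{proof}

For $x\in V$ and any $0\leq a\leq u$ with support $p$, define
\[
L_a(x)=\Lambda_{V(p)}(\log a-U_px)=\max_{\sigma\in S_p}\,(\log a-x|\sigma)\in[-\infty,\infty).
\]
Neither $p$ nor $\log a$ is continuous in $a$. The key point is that $L_a(x)$ is.

\begin{lemma}\label{lem:cont}
For each $x\in V$ the map $a\mapsto L_a(x)$ is continuous from $\{a\colon0\leq a\leq u\}$ to $[-\infty,\infty)$.
\end{lemma}

\begin{proof}
Let $\theta(\lambda)=(1-\log\lambda)^{-1/2}$ for $0<\lambda\leq1$ and $\theta(0)=0$, so $\theta$ is continuous on $[0,1]$. Fix $t\in\R$ and suppose that $a\neq0$. The element $v=\theta(a)$ is invertible in $V(p)$, and $U_v(p-\log a)=p$. Hence
\[
U_v(tp-\log a+U_px)=p+U_v\big(x+(t-1)u\big).
\]
The least eigenvalue of $tp-\log a+U_px$ in $V(p)$ is $t-L_a(x)$. Its sign (positive, zero or negative) is unchanged if we apply $U_v$, which is an automorphism of the cone of $V(p)$. It is also unchanged if we then add $u-p$ and pass to $V$, as all new eigenvalues are $1$. So $t-L_a(x)$ has the same sign as the least eigenvalue of
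\[
u+U_{\theta(a)}\big(x+(t-1)u\big),
\]
and this is also true for $a=0$. That eigenvalue is continuous in $a$. Thus the sets $\{a\colon L_a(x)<t\}$ and $\{a\colon L_a(x)>t\}$ are relatively open for every $t\in\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
For $w\in B_1^*$ let
\[
f_w(x)=\max\{L_a(x),L_b(-x)\}.
\]
This is finite, since $a$ and $b$ are not both $0$. We check the conditions of Proposition \ref{prop:crit}.

(i) Continuity follows from Lemma \ref{lem:cont}. If $w=\phi(y)$, then \eqref{eq:abexp} gives $f_w(x)=\|x-y\|_u+\log(\tau/2)$.

(ii) For $w\in\partial B_1^*$ consider the straight line $\gamma(s)=s(p-q)+\log a-\log b$, which has unit speed. We have $e^{\gamma(s)}=e^sa_s$ and $e^{-\gamma(s)}=e^sb_s$, where
\begin{equation}\label{eq:as}
a_s=a+e^{-2s}b^{-1}+e^{-s}(u-p-q)\quad\text{and}\quad b_s=b+e^{-2s}a^{-1}+e^{-s}(u-p-q).
\end{equation}
So $\phi(\gamma(s))=(a_s-b_s)/\tr(a_s+b_s)\to w$.

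(iii) Note that
\begin{equation}\label{eq:ongamma}
(\gamma(s)|\sigma)=s+(\log a|\sigma)\ \text{ for }\sigma\in S_p,\qquad(-\gamma(s)|\sigma)=s+(\log b|\sigma)\ \text{ for }\sigma\in S_q.
\end{equation}
In particular $f_w(\gamma(s))=-s$. Let $w'\in\partial B_1^*$. If $a'\notin V(p)$, then $\sigma=a'/\tr a'$ lies in $S_{p'}$ and $(u-p|\sigma)>0$, so
\[
(f_{w'}-f_w)(\gamma(s))\geq(\log a'-\log a+\log b|\sigma)+s\,(u-p+q|\sigma)\to\infty.
\]
The case $b'\notin V(q)$ is symmetric. By Lemma \ref{lem:faces} the remaining case is $w'\in F(w)$. Then $S_{p'}\subseteq S_p$ and $S_{q'}\subseteq S_q$ by \eqref{eq:supp}, and
\begin{equation}\label{eq:supnorm}
\sup\nolimits_V(f_{w'}-f_w)=\max\Big\{\max_{\sigma\in S_{p'}}(\log a'-\log a|\sigma),\ \max_{\sigma\in S_{q'}}(\log b'-\log b|\sigma)\Big\}<\infty.
\end{equation}
Indeed, the right-hand side is an upper bound by the definition of $L$, and by \eqref{eq:ongamma} it is attained at $\gamma(s)$.

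Suppose that $f_{w'}-f_w$ is a constant $\kappa$. Then the above applies in both directions, so $p'=p$, $q'=q$, and $(\log a'-\log a|\sigma)=\kappa$ for all $\sigma\in S_p$. This means that $a'=e^\kappa a$, and likewise $b'=e^\kappa b$. Taking traces gives $\kappa=0$, so $w'=w$.

So Proposition \ref{prop:crit} applies. Write $w\in\partial B_1^*$ as $\sum_{i\in I}c_ip_i-\sum_{j\in J}c_jp_j$ with all $c_k>0$. Then $f_w(0)=\log\max_kc_k$, and $f_w-f_w(0)$ is the function \eqref{eq:hnorm} with $e^{-\alpha_k}=c_k/\max_lc_l$. Every admissible choice of the frame, $I$, $J$ and $\alpha$ occurs, and $w$ is given by the stated formula for $\phi(h)$.
\end{proof}

\section{Hilbert geometries}\label{sec:hilb}

\subsection{Symmetric Hilbert geometries}

We keep the notation of Section \ref{sec:norm}. For $v,x\in V_+$ let $M(v/x)=\inf\{\lambda\geq0\colon v\leq\lambda x\}\in[0,\infty]$. The {\em symmetric Hilbert geometry} of $V$ is $\Omega_V=\{x\in\inter V_+\colon\tr x=r\}$ with the distance
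\[
d_H(x,y)=\log M(x/y)+\log M(y/x).
\]
This expression is unchanged when $x$ or $y$ is rescaled, so we identify $\Omega_V$ with the set of half-lines $\R_{>0}x$ in $\inter V_+$. For $x,y\in\inter V_+$ we have $M(v/x)=\Lambda(U_{x^{-1/2}}v)$, and $M(x/y)=M(y^{-1}/x^{-1})$ because inversion reverses the order on $\inter V_+$.

The Finsler norm at the basepoint $u$ is $|x|_u=\Lambda(x)+\Lambda(-x)$ on $V/\R u$, see \cite{Nu}. As $|x|_u=2\min_{\mu\in\R}\|x-\mu u\|_u$, its dual ball is $2K$, where
\[
K=\{w\in B_1^*\colon\tr w=0\}.
\]
The interior and the boundary of $K$ are taken in the hyperplane $\tr w=0$.

\begin{theorem}\label{thm:hilb}
The horofunctions of $(\Omega_V,d_H)$ with basepoint $u$ are the functions
\begin{equation}\label{eq:hhilb}
h(x)=\log M(y/x)+\log M(z/x^{-1}),
\end{equation}
where $y,z\in V_+$, $\|y\|_u=\|z\|_u=1$ and $(y|z)=0$, and they are Busemann points. The formulas
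\[
\phi_H(x)=\frac{x}{\tr x}-\frac{x^{-1}}{\tr x^{-1}}\quad\text{and}\quad\phi_H(h)=\frac{y}{\tr y}-\frac{z}{\tr z}
\]
define a homeomorphism from $\overline{\Omega}_V^h$ onto the dual ball $2K$, which maps each part onto the relative interior of a boundary face.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:hilb}}

\begin{proof}
Each half-line in $\inter V_+$ contains exactly one point $e^v$ with $\tr e^v=\tr e^{-v}$, that is, with $\phi(v)\in K$. For this point $\frac12\phi_H(e^v)=\phi(v)$. Hence $\frac12\phi_H$ is a bijection from $\Omega_V$ onto $\inter K$. For $w\in K$ the elements \eqref{eq:ab} satisfy $\tr a=\tr b=\frac12$, and we put
\[
f_w(x)=\log M(a/x)+\log M(b/x^{-1}).
\]
This depends only on the half-line through $x$. We check the conditions of Proposition \ref{prop:crit} for $K$ and $\frac12\phi_H$.

(i) The function $M(\cdot/x)$ is continuous and positive on $V_+\setminus\{0\}$, so $f_w(x)$ is continuous in $w$. If $w=\phi(v)$, then \eqref{eq:abexp} gives $f_w(x)=d_H(x,e^v)+2\log(\tau/2)$.

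(ii) For $w\in\partial K$ let $\gamma$, $a_s$ and $b_s$ be as in the proof of Theorem \ref{thm:norm}. The points $\gamma(s)$ share a Jordan frame, and $p,q\neq0$. So $d_H(e^{\gamma(s)},e^{\gamma(t)})=|\gamma(s)-\gamma(t)|_u=2|s-t|$, and $s\mapsto e^{\gamma(s/2)}$ is a geodesic ray. Moreover $\phi_H(e^{\gamma(s)})=a_s/\tr a_s-b_s/\tr b_s\to2w$.

(iii) We claim that for $w,w'\in\partial K$,
\begin{equation}\label{eq:suphilb}
\sup\nolimits_{\Omega_V}(f_{w'}-f_w)=\log M(a'/a)+\log M(b'/b).
\end{equation}
The right-hand side is an upper bound, since $M(a'/x)\leq M(a'/a)M(a/x)$ and similarly for $b$. On the other hand, $a\leq a_s$ and $b\leq b_s$ by \eqref{eq:as}, so
\[
(f_{w'}-f_w)(e^{\gamma(s)})\geq\log M(a'/a_s)+\log M(b'/b_s).
\]
As $a_s\to a$ and $V_+$ is closed, $\liminf_sM(a'/a_s)\geq M(a'/a)$, and similarly for $b$. This proves the claim.

By \eqref{eq:supp} and Lemma \ref{lem:faces}, the supremum is finite if and only if $w'$ lies in the face $F(w)$ of $B_1^*$. By \eqref{eq:face}, $F(w)\cap K$ is the smallest face of $K$ containing $w$, as required. Next, $\tr a'=\tr a$ implies that $M(a'/a)\geq1$, with equality only if $a'=a$, and similarly for $b$. So if $w'\neq w$, then both $f_{w'}-f_w$ and $f_w-f_{w'}$ have a positive supremum, and they are not constant.

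So Proposition \ref{prop:crit} applies. For $w\in\partial K$ the function $f_w-f_w(u)$ is \eqref{eq:hhilb} with $y=a/\|a\|_u$ and $z=b/\|b\|_u$, and $2w=y/\tr y-z/\tr z$. Every admissible pair $y,z$ occurs, since $(y|z)=0$ implies that their supports are orthogonal.
\end{proof}

\section{Final remarks}

The proofs also give the detour distances found in \cite{LP}. Let $g_w$ and $g_{w'}$ lie in the same part. For the spectral norm, \eqref{eq:delta} and \eqref{eq:supnorm} show that $\delta(g_w,g_{w'})$ is the diameter of the spectrum of $\log a'+\log b'-\log a-\log b$ in $V(p)\oplus V(q)$. For the Hilbert geometry, \eqref{eq:suphilb} gives $\delta(g_w,g_{w'})=d_H(a,a')+d_H(b,b')$.

The Thompson distance $d_T(x,y)=\log\max\{M(x/y),M(y/x)\}$ on $\inter V_+$ needs no further ideas. Use the bijection $e^v\mapsto\phi(v)$ onto $\inter B_1^*$ and the functions $f_w(x)=\log\max\{M(a/x),M(b/x^{-1})\}$. The argument of Section \ref{sec:hilb} applies with maxima in place of sums. The ray $e^{\gamma(s)}$ now has unit speed, and the supremum in \eqref{eq:suphilb} becomes $\log\max\{M(a'/a),M(b'/b)\}$, which is positive for $w'\neq w$ because $\tr(a'+b')=\tr(a+b)$. Together with Theorem \ref{thm:norm} this recovers the result of Lemmens \cite[Theorem 1.1(a)]{L2} that the exponential map extends to a homeomorphism between the two horofunction compactifications which preserves parts.

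Proposition \ref{prop:crit} holds in any metric space, but our families $f_w$ rely on a spectral or product decomposition. We do not address Problem \ref{problem} for arbitrary norms or arbitrary Hilbert geometries. It would be interesting to know for which other spaces such a family can be written down.

\begin{thebibliography}{99}\small

\bibitem{Ab} M. Abate, The Lindel\"of principle and the angular derivative in strongly convex domains. {\em J. Analyse Math.} {\bf 54} (1990), 189--228.

\bibitem{AGW} M. Akian, S. Gaubert and C. Walsh, The max-plus Martin boundary. {\em Doc. Math.} {\bf 14} (2009), 195--240.

\bibitem{AFGG} L. Arosio, M. Fiacchi, S. Gontard and L. Guerini, The horofunction boundary of a Gromov hyperbolic space. {\em Math. Ann.} {\bf 388} (2024); arXiv:2012.09848.

\bibitem{BG} L. Biliotti and A. Ghigi, Satake--Furstenberg compactifications, the moment map and $\lambda_1$. {\em Amer. J. Math.} {\bf 135} (2013), 237--274.

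\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{CH} B. Chen and P. T. Harker, A non-interior-point continuation method for linear complementarity problems. {\em SIAM J. Matrix Anal. Appl.} {\bf 14} (1993), 1168--1190.

\bibitem{CCL} C.-H. Chu, M. Cueto-Avellaneda and B. Lemmens, Horofunctions and metric compactification of noncompact Hermitian symmetric spaces. arXiv:2209.06943.

\bibitem{ER} C. M. Edwards and G. T. R\"uttimann, On the facial structure of the unit balls in a GL-space and its dual. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 98} (1985), 305--322.

\bibitem{FK} J. Faraut and A. Kor\'anyi, {\em Analysis on symmetric cones}. Clarendon Press, 1994.

\bibitem{Gr} M. Gromov, Hyperbolic manifolds, groups and actions. In {\em Riemann surfaces and related topics}, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 183--213.

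\bibitem{JS} L. Ji and A.-S. Schilling, Polyhedral horofunction compactification as a polyhedral ball. arXiv:1607.00564.

\bibitem{KL} M. Kapovich and B. Leeb, Finsler bordifications of symmetric and certain locally symmetric spaces. {\em Geom. Topol.} {\bf 22} (2018), 2533--2646.

\bibitem{Ko} S. Kobayashi, {\em Hyperbolic complex spaces}. Springer, 1998.

\bibitem{L1} B. Lemmens, A metric version of Poincar\'e's theorem concerning biholomorphic inequivalence of domains. {\em J. Geom. Anal.} {\bf 32} (2022).

\bibitem{L2} B. Lemmens, Horofunction compactifications of symmetric cones under Finsler distances. {\em Ann. Fenn. Math.} {\bf 48} (2023), 729--756.

\bibitem{LLNW} B. Lemmens, B. Lins, R. Nussbaum and M. Wortel, Denjoy--Wolff theorems for Hilbert's and Thompson's metric spaces. {\em J. Anal. Math.} {\bf 134} (2018), 671--718.

\bibitem{LP} B. Lemmens and K. Power, Horofunction compactifications and duality. {\em J. Geom. Anal.} {\bf 33} (2023). Theorem numbers refer to the arXiv version.

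\bibitem{Nu} R. D. Nussbaum, Finsler structures for the part metric and Hilbert's projective metric and applications to ordinary differential equations. {\em Differential Integral Equations} {\bf 7} (1994), 1649--1707.

\bibitem{RS} M. Reed and B. Simon, {\em Methods of modern mathematical physics IV: Analysis of operators}. Academic Press, 1978.

\bibitem{Ri} M. A. Rieffel, Group $C^*$-algebras as compact quantum metric spaces. {\em Doc. Math.} {\bf 7} (2002), 605--651.

\bibitem{Rock} R. T. Rockafellar, {\em Convex analysis}. Princeton Univ. Press, 1970.

\bibitem{Wa} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries. {\em Geom. Topol.} {\bf 22} (2018), 55--104.

\end{thebibliography}

\end{document}
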